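\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Running time versus accuracy in sparse graphon estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least squares estimators of the connection probabilities of a network are minimax optimal, but they search over exponentially many partitions of the nodes. We ask how accurate an estimator can be in time $n^{O(D)}$, for every $D$ between $1$ and the number $n$ of nodes. For graphons with $k$ balanced blocks and sparsity $\rho$, we construct estimators whose risk is, up to logarithms, the smaller of $\rho^2$ and
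\[
\rho\Big[\frac{k^2}{n^2}+\Big(\frac kn\wedge\frac1{\sqrt{nD}}\Big)+\Big(\frac{\sqrt k}{n}\wedge\frac1D\Big)\Big].
\]
We prove a matching lower bound for all polynomial estimators of degree $D$. The trade-off has four phases, one of which is a plateau where additional time does not help. We obtain the analogous result for H\"older graphons of smoothness $\alpha\le1$. In the dense case, the minimax rate is reached in time $\exp(n^{\beta(\alpha)+o(1)})$ with an explicit exponent that is optimal in the low-degree sense. This exponent is less than $1$ for all $\alpha<1$, and it jumps from $1/3$ to $2/3$ at $\alpha=1/2$.
\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a random undirected graph on $n\ge2$ nodes. Suppose that the entries $A_{ij}$, $i<j$, are independent Bernoulli variables with parameters $(\Theta_0)_{ij}$, where $\Theta_0$ is symmetric with zero diagonal. Following Klopp, Tsybakov and Verzelen \cite{KTV}, we call this the \emph{network sequence model}. The problem is to estimate $\Theta_0$ under the loss $n^{-2}\|\widehat\Theta-\Theta_0\|_F^2$.

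\subsection{Sparse graphon models and the cost of estimation}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. In the sparse graphon model with scale $\rho\in(0,1]$, one draws unobserved independent uniform variables $\xi_1,\dots,\xi_n$ and sets
\begin{equation}\label{model}
(\Theta_0)_{ij}=\rho\,W(\xi_i,\xi_j),\qquad i\ne j .
\end{equation}
Step functions $W$ give stochastic block models.

Without a constraint on computation, the optimal rates are known. For $k$ blocks the minimax risk is of order $\rho(k^2/n^2+\log k/n)\wedge\rho^2$. This is due to Gao, Lu and Zhou \cite{GLZ} for $\rho=1$ and to \cite{KTV} in general. Both papers also treat H\"older graphons. Their estimators minimize a sum of squares over about $k^n$ partitions. Singular value thresholding \cite{Cha} is fast, but its rate is $\rho k/n$ \cite{Xu}. Neighborhood smoothing \cite{ZLZ} is also fast, and has rate $\sqrt{\log n/n}$ for dense piecewise Lipschitz graphons. The gap between these two kinds of methods is a central question of the subject; see \cite{Xu,GM,LG}.

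Evidence that the gap is real comes from the low-degree method \cite{Hop,SchW}. In this approach, polynomials of degree $D$ in the data stand in for algorithms with running time $n^{D}$, up to logarithmic factors in the exponent. Luo and Gao \cite{LG} proved that, in the dense case with $k\le\sqrt n$, such polynomials have risk at least $ck/(nD^4)$. This is informative for small $D$, but it falls below the minimax rate once $D\ge k^{1/4}$. For the related problem of community recovery, the limits of polynomial time have been studied in \cite{SW,CMSW,CGV,DHSS}.

These results leave open how much time the minimax rate requires, and what can be achieved between polynomial and exponential time. A sharp trade-off of this kind is known for sparse principal component analysis \cite{DKWB}. We know of none for graphon estimation.

\subsection{Our results}

For real $k\ge1$ and an integer $D\in[1,n]$, put
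\begin{equation}\label{psi}
\psi(k,D)=\frac{k^2}{n^2}+\Big(\frac kn\wedge\frac1{\sqrt{nD}}\Big)+\Big(\frac{\sqrt k}{n}\wedge\frac1D\Big).
\end{equation}
We show that $\rho\,\psi(k,D)$ takes the place of the minimax rate when the time is limited to $n^{O(D)}$.

First, we prove an oracle inequality with respect to the balanced block constant oracle of \cite{KTV}. Its remainder is $\rho\,\psi(k,D)\log^3n$, and the estimator runs in time $n^{O(D)}$ (Theorem~\ref{th:oracle}). No separation between the blocks is assumed, and $\rho$ is arbitrary. Two new procedures are involved. One solves a linear program over groups of at most $D\vee2$ nodes. The other fits slabs of $O(D)$ rows by least squares and assembles them greedily.

Second, we prove that polynomials of degree $D$ cannot improve on $\rho\,\psi(k,D)\wedge\rho^2$ by more than a factor $\log n$ (Proposition~\ref{pr:lower}). The bound holds for all $D\le n$, so no power of $D$ can be lost in its proof.

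Together, the two bounds give the trade-off for balanced step function graphons (Theorem~\ref{th:step}) and for H\"older graphons with $\alpha\le1$ (Theorem~\ref{th:holder}). They also give the time needed to reach the minimax rate for every $\alpha>0$ (Corollary~\ref{cor:time}).

The upper bounds concern algorithms and the lower bounds concern polynomials. Both are unconditional. To read the latter as bounds on the running time of all algorithms is a conjecture, and general forms of that conjecture have counterexamples \cite{BHJK}.

Several ideas are borrowed. Exhaustive search over small sets of nodes is used in \cite{AKK,DKWB}, and the analysis of the greedy algorithm is that of \cite{NWF}. The dual certificate in Section~\ref{sec:caseb} follows Sohn and Wein \cite{SW}. Conditioning a prior to remove rare events from a low-degree computation is a known device; see for instance \cite{FP}. Inequality \eqref{esym} is of a type proved in \cite{GY}.

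\subsection{Notation}

\begin{itemize}
\item For a matrix $B$, we write $B_i$ for its $i$th row, and $\|B\|_F$ and $\|B\|_{\op}$ for its Frobenius and operator norms. The Euclidean norm is $\|\cdot\|$. For a random variable $Z$, $\|Z\|_{L^d}=(\E|Z|^d)^{1/d}$.
\item The letters $c$ and $C$ denote positive constants whose values may change. They are absolute unless stated otherwise.
\item Running time counts arithmetic operations. Estimators may be randomized, and may use $\rho$ and the parameters of the class.
\item We use freely that $\psi(k,D)\ge1/n$, that $\psi$ increases with $k$, and that $\psi(tk,D)\le t^2\psi(k,D)$ for $t\ge1$.
\end{itemize}

\section{Probability matrix estimation with a time budget}

We first consider a rectangular model. Let $Y$ be an $I\times J$ matrix, $|I|,|J|\le n$, with independent Bernoulli entries and mean $\Theta\in[0,\rho]^{I\times J}$. Fix integers $n_0\in[2,n]$ and $D\in[1,n]$. Set $k=n/n_0$ and $\Gamma=\{0,\rho/n,2\rho/n,\dots,\rho\}$.

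\subsection{Spectral estimator}

This is the best approximation of $Y$ of rank at most $k$, with its entries clipped to $[0,\rho]$.

\subsection{Fractional grouping estimator}

Let $m=2\vee(D\wedge n_0)$ and $b=6m\rho+20\log n$. For a set $S\subset I$ of $m$ rows, define
\[
T_l(S)=\sum_{i\in S}Y_{il},\qquad f(S)=\frac1{m-1}\sum_{l\in J}T_l(S)\big(T_l(S)-1\big)\one\{T_l(S)\le b\}.
\]
The truncation at $b$ is needed for sparse graphs. We maximize $\sum_Sx_Sf(S)$ over weights $x_S\ge0$, indexed by the sets of $m$ rows, subject to
\begin{equation}\label{LP}
\sum_{S\ni i}x_S=1\quad(i\in I),\qquad P_{ij}:=\frac1{m-1}\sum_{S\ni i,j}x_S\le\frac1{n_0-1}\quad(i\ne j).
\end{equation}
If this program is infeasible, the output is $0$. With $P_{ii}=0$, the matrix $P$ is stochastic.

Next, each row independently becomes a \emph{pivot} with probability $\pi_0=1\wedge(80\log n/n_0)$. Each row $i$ chooses a pivot $j$ with probability proportional to $P_{ij}$, and rows with the same pivot form a class. We say that this step fails if there are more than $160k\log n$ pivots, or if $\sum_{j\text{ pivot}}P_{ij}<\pi_0/2$ for some $i$. In that case all rows are put in one class.

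The columns are partitioned in the same way. The estimator is the least squares fit to $Y$ among the $\Gamma$-valued matrices that are constant on the resulting blocks. The running time is $n^{O(D)}$.

\subsection{Greedy least squares estimator}

Suppose that finitely many \emph{clients} $j$ have costs $c(j,\omega)\ge0$ for finitely many \emph{options} $\omega$, including a default option $0$. For a set $\Omega$ of options, let
\[
F(\Omega)=\sum_j\min_{\omega\in\Omega\cup\{0\}}c(j,\omega).
\]
The greedy algorithm starts from $\Omega=\emptyset$ and repeatedly adds the option that most decreases $F$. We apply it at two levels.

Assume that $D\ge n_0$, and set $s=\lceil D/n_0\rceil$, $g=\lceil k/s\rceil$ and $\ell=\lceil5\log n\rceil$. A \emph{slab} is a collection of at most $s$ disjoint groups of rows, each of size less than $2n_0$. It contains at most $4D$ rows.
\begin{enumerate}
\item For each slab, the clients are the columns of $Y$ restricted to the slab. The options are the $\Gamma$-valued vectors that are constant on each group, the default being the zero vector. The cost is the squared distance. Run $\ell\lfloor k\rfloor$ greedy steps and replace each column by its best selected option. Extend the resulting matrix by zero outside the slab.
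\item Now the clients are the rows of $Y$. The options are the matrices $V$ of step 1, the default being the zero matrix, and the cost is $\|Y_i-V_i\|^2$. Run $\ell g$ greedy steps. The $i$th row of the estimator is the best $V_i$ among the selected options and the default.
\end{enumerate}
There are $n^{O(D)}$ slabs and $n^{O(D)}$ options for each, so the running time is $n^{O(D)}$.

\subsection{Oracle inequalities}

\begin{proposition}\label{pr:rect}
Let $B^*\in[0,\rho]^{I\times J}$ be a block constant matrix whose row classes and column classes all have at least $n_0$ elements. Let $\Delta=\|\Theta-B^*\|_F^2$ and assume that $\rho\ge1/n$. Then
\[
\E\|\widehat B-\Theta\|_F^2\le C\Delta+C\rho\,n^2\,r\log^3n
\]
in each of the following cases.
\begin{itemize}
\item[(i)] $\widehat B$ is the spectral estimator and $r=k/n$.
\item[(ii)] $\widehat B$ is the fractional grouping estimator, $\rho\ge(nm)^{-1/2}$ and $r=k^2/n^2+(nm)^{-1/2}$.
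\item[(iii)] $\widehat B$ is the greedy least squares estimator, $D\ge n_0$ and $r=k^2/n^2+1/D$.
\end{itemize}
\end{proposition}

Part (i) is standard. We return to the symmetric model by splitting the nodes at random into rows and columns. Let $\mathcal T_{n_0}$ be the set of symmetric matrices that vanish on the diagonal and are block constant off the diagonal, for some partition of the nodes into classes of size at least $n_0$.

\begin{theorem}\label{th:oracle}
Consider the network sequence model. For all integers $n_0,D\in[1,n]$ and all $\rho\in(0,1]$, there is an estimator $\widehat\Theta$ with entries in $[0,\rho]$ and running time $n^{O(D)}$ such that, whenever the entries of $\Theta_0$ are at most $\rho$,
\[
\E\Big[\frac1{n^2}\|\widehat\Theta-\Theta_0\|_F^2\Big]\le\frac C{n^2}\min_{B\in\mathcal T_{n_0}}\|\Theta_0-B\|_F^2+C\rho\,\psi\Big(\frac n{n_0},D\Big)\log^3n .
\]
\end{theorem}

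For $D=n$ this is, up to logarithms, the least squares bound of \cite[Corollary~2.2]{KTV}.

\section{Optimal trade-offs for graphon classes}

We now work in model \eqref{model}. For a class $\mathcal C$ of graphons, define
\[
R(\widehat\Theta,\mathcal C)=\sup_{W\in\mathcal C}\E_W\Big[\frac1{n^2}\|\widehat\Theta-\Theta_0\|_F^2\Big],\qquad R_D(\mathcal C)=\inf_{\deg\widehat\Theta\le D}R(\widehat\Theta,\mathcal C).
\]
The infimum is over the estimators all of whose entries are polynomials of degree at most $D$ in the entries of $A$.

\subsection{A lower bound for every degree}

Let $h:[0,1)\to[-1,1]$ be a function such that, for $U$ uniform, $h(U)$ is symmetrically distributed, $\PP(h(U)=0)\ge1/2$ and $\gamma:=\E h(U)^2>0$. Fix $0<\epsilon\le1/4$.

Given a sign matrix $Q\in\{-1,1\}^{K\times K}$, define a graphon $W_Q$ as follows. It equals $1/2$ when both arguments lie in the same half of $[0,1]$. For $u,v\in\{0,\dots,K-1\}$ and $x,y\in[0,1)$,
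\[
W_Q\Big(\frac{u+x}{2K},\ \frac12+\frac{v+y}{2K}\Big)=\frac12+\epsilon\,Q_{uv}\,h(x)h(y),
\]
and the remaining values are given by symmetry. Let $\mathcal F(k,\epsilon)$ consist of the constant graphon $1/2$ and of all $W_Q$ with $K\le k$.

\begin{proposition}\label{pr:lower}
There are constants $c_0,c>0$, depending only on $\gamma$, with the following property. If $1\le k\le n$, $1\le D\le n$ and $\rho\epsilon^2\le c_0\,\psi(k,D)/\log n$, then $R_D(\mathcal F(k,\epsilon))\ge c\rho^2\epsilon^2$.
\end{proposition}

The first term of \eqref{psi} is statistical. For the second we take a Hadamard matrix $Q$. For the third we take a random $Q$ and condition on the block sizes.

\subsection{Step function graphons}

Let $\mathcal W_k$ be the class of graphons that are block constant for some partition of $[0,1]$ into sets of measure at least $1/k$. It contains every block model with $k$ equiprobable communities.

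\begin{theorem}\label{th:step}
Let $8\le k\le n$, $1\le D\le n$ and $0<\rho\le1$. There is an estimator $\widehat\Theta$ with running time $n^{O(D)}$ such that
\[
R(\widehat\Theta,\mathcal W_k)\le C\rho\,\big(\rho\wedge\psi(k,D)\big)\log^3n .
\]
Conversely,
\[
R_D(\mathcal W_k)\ge\frac{c\,\rho\,\big(\rho\wedge\psi(k,D)\big)}{\log n}.
\]
\end{theorem}

To describe the result, ignore logarithms and assume that $k\le\sqrt n$ and $\rho\ge k/n$. There are four regimes.
\begin{itemize}
\item[(i)] \emph{Spectral regime:} $D\le n/k^2$. The rate is $\rho k/n$. The spectral estimator remains optimal up to budgets of order $\exp(n/k^2)$.
\item[(ii)] \emph{Grouping regime:} $n/k^2\le D\le n/k$. The rate is $\rho/\sqrt{nD}$. It is attained by testing whether $D$ rows have a common mean.
\item[(iii)] \emph{Plateau:} $n/k\le D\le n/\sqrt k$. The rate stays at $\rho\sqrt k/n$, because the groups have reached the size of a block. This level corresponds to the information threshold for clustering the rows without using the structure of the columns; compare \cite{EGV}.
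\item[(iv)] \emph{Least squares regime:} $n/\sqrt k\le D\le n$. The rate is $\rho/D$. A slab is now large enough to classify the columns.
\end{itemize}
For larger $k$ the curve stops when it meets $\rho k^2/n^2$. For $\rho=1$ and $k=n^\kappa$ with $0<\kappa<1$, the budget needed to reach the minimax rate is $D=n^{\beta+o(1)}$, where
\[
\beta=1\ \ \big(\kappa\le\tfrac12\big),\qquad\beta=2-2\kappa\ \ \big(\tfrac12<\kappa<\tfrac23\big),\qquad\beta=(3-4\kappa)_+\ \ \big(\kappa\ge\tfrac23\big).
\]

\subsection{Smooth graphons}

For $\alpha\le1$, let $\Sigma(\alpha,L)$ be the class of graphons that satisfy
\[
|W(x,y)-W(x',y')|\le L\big(|x-x'|^\alpha+|y-y'|^\alpha\big).
\]
For $\alpha>1$, put $j=\lceil\alpha\rceil-1$. We then require that the partial derivatives of orders $1,\dots,j$ be bounded by $L$, and that those of order $j$ satisfy the above condition with exponent $\alpha-j$. Define
\[
\psi_\alpha(D)=\rho^{\frac1{1+\alpha}}n^{-\frac{2\alpha}{1+\alpha}}
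+\Big(\rho^{\frac1{1+2\alpha}}n^{-\frac{2\alpha}{1+2\alpha}}\wedge\frac1{\sqrt{nD}}\Big)
+\Big(\rho^{\frac1{1+4\alpha}}n^{-\frac{4\alpha}{1+4\alpha}}\wedge\frac1D\Big).
\]

\begin{theorem}\label{th:holder}
Let $\alpha,L>0$, $1\le D\le n$ and $0<\rho\le1$. Then
\[
R_D(\Sigma(\alpha,L))\ge\frac{c\,\rho\,(\rho\wedge\psi_\alpha(D))}{\log n}.
\]
If $\alpha\le1$, there is an estimator $\widehat\Theta$ with running time $n^{O(D)}$ such that
\[
R(\widehat\Theta,\Sigma(\alpha,L))\le C\rho\,(\rho\wedge\psi_\alpha(D))\log^3n.
\]
The constants depend only on $\alpha$ and $L$.
\end{theorem}

The first term of $\rho\,\psi_\alpha$ is the nonparametric rate of \cite[Corollary~2.7]{KTV}. For $\rho=1$, the minimax rate is $n^{-2a/(1+a)}$ with $a=\alpha\wedge1$, up to a logarithm \cite{GLZ}. The next result gives its price.

\begin{corollary}\label{cor:time}
Let $\rho=1$, $a=\alpha\wedge1$ and
\[
\beta(\alpha)=\begin{cases}0,&\alpha\le1/3,\\ (3\alpha-1)/(1+\alpha),&1/3<\alpha\le1/2,\\ 2\alpha/(1+\alpha),&1/2<\alpha<1,\\ 1,&\alpha\ge1.\end{cases}
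\]
Some estimator with running time $\exp(Cn^{\beta(\alpha)}\log n)$ has risk at most $Cn^{-2a/(1+a)}\log^3n$ on $\Sigma(\alpha,L)$. For every $0\le\beta<\beta(\alpha)$ there is $\delta>0$ such that $R_D(\Sigma(\alpha,L))\ge n^{-2a/(1+a)+\delta}$ for all $D\le n^\beta$ and all large $n$.
\end{corollary}

Thus the exponential search of \cite{GLZ,KTV} can be avoided for every $\alpha<1$, while for $\alpha\ge1$ polynomials need degree $n^{1-o(1)}$. The jump at $\alpha=1/2$ occurs when the minimax rate passes below the plateau. We do not determine the whole curve for $\alpha>1$. Also, our upper bound for step functions assumes balanced blocks.

\section{Proofs}

We use Bernstein's inequality \cite{BLM} in two forms. Let $Z$ be a sum of independent centered variables, each bounded by $M$ in absolute value, with total variance $\sigma^2$. Then, for $x>0$ and $d\ge1$,
\begin{equation}\label{bern}
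\PP(|Z|\ge x)\le2\exp\Big(-\frac{x^2}{2\sigma^2+2Mx/3}\Big),\qquad\|Z\|_{L^d}\le C(\sigma\sqrt d+Md).
\end{equation}

\subsection{Proof of Proposition \ref{pr:rect}}

Write $E=Y-\Theta$. Its entries have variance at most $\rho$. Let $\mathcal M$ be a finite nonrandom set of matrices with entries in $[-\rho,\rho]$. By \eqref{bern} and a union bound,
\begin{equation}\label{max}
\E\max_{M\in\mathcal M}\Big(|\langle E,M\rangle|-\tfrac18\|M\|_F^2\Big)_+\le C\rho\,(1+\log|\mathcal M|).
\end{equation}

\begin{lemma}\label{le:select}
Let $\mathcal B$ be a finite nonrandom set of matrices with entries in $[0,\rho]$. Let $\widehat B$ and $\widetilde B$ be random elements of $\mathcal B$ with $\|Y-\widehat B\|_F^2\le\|Y-\widetilde B\|_F^2+\delta$. Then
\[
\E\|\widehat B-\Theta\|_F^2\le3\,\E\|\widetilde B-\Theta\|_F^2+C\rho\,(1+\log|\mathcal B|)+2\delta .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the maximum in \eqref{max} for $\mathcal M=\mathcal B-\Theta$. For every $B\in\mathcal B$, the quantity $\|Y-B\|_F^2-\|E\|_F^2$ lies between $\frac12\|B-\Theta\|_F^2-2\zeta$ and $\frac32\|B-\Theta\|_F^2+2\zeta$. Apply this to $\widehat B$ and to $\widetilde B$.
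\end{proof}

Rounding the entries of a matrix in $[0,\rho]^{I\times J}$ to $\Gamma$ moves it by at most $\rho$ in Frobenius norm. This error is absorbed in all the bounds below.

\subsubsection{Proof of (i)}

Let $B$ be the estimator before clipping. Since $B^*$ has rank at most $k$,
\[
\|B-\Theta\|_F^2\le\Delta+2\langle E,B-B^*\rangle\le\Delta+2\sqrt{2k}\,\|E\|_{\op}\big(\|B-\Theta\|_F+\sqrt\Delta\big).
\]
Hence $\|B-\Theta\|_F^2\le C(\Delta+k\|E\|_{\op}^2)$. The matrix Bernstein inequality \cite{Tro} gives $\E\|E\|_{\op}^2\le C(n\rho\log n+\log^2n)\le Cn\rho\log^2n$. Clipping does not increase the error.

\subsubsection{Proof of (ii)}

For a set $S$ of rows, let $\bar\Theta_S$ be the average of the $\Theta_i$, $i\in S$, and let $V(S)=\sum_{i\in S}\|\Theta_i-\bar\Theta_S\|^2$. Put $m'=m/(m-1)\in(1,2]$ and $a_i=\|\Theta_i\|^2+2\langle E_i,\Theta_i\rangle$. Since $T_l(T_l-1)=\sum_{i\ne j\in S}Y_{il}Y_{jl}$, expanding $Y=\Theta+E$ gives, for $|S|=m$,
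\begin{equation}\label{expand}
f(S)=\sum_{i\in S}a_i-m'V(S)+2m'\sum_{i\in S}\langle E_i,\bar\Theta_S-\Theta_i\rangle+\sum_{l\in J}G_l(S),
\end{equation}
where
\[
G_l(S)=q_l-\frac{T_l(T_l-1)}{m-1}\one\{T_l>b\},\qquad q_l=\frac1{m-1}\sum_{i\ne j\in S}E_{il}E_{jl}.
\]
The unknown quantities $a_i$ contribute the same amount to the objective at every feasible point of \eqref{LP}. This is the reason for optimizing over fractional partitions.

\medskip\noindent\emph{Control of the quadratic term.}
Fix $S$ and $l$ and drop them from the notation. Write $\theta_i=\Theta_{il}$ and $\mu=\sum_{i\in S}\theta_i\le m\rho$. We have $\E q=0$, $\E q^2\le4\rho^2$, $|q|\le m$ and $q\le2(T-\mu)^2/m$. On the event $T>b$,
\[
(m-1)G=-2\sum_iY_{il}(\mu-\theta_i)+\sum_i\theta_i(\mu-\theta_i)\le-2(T-1)\mu+\mu^2\le0 .
\]
Therefore
\[
G\le\widetilde G:=q\,\one\{T\le b\}+(q\wedge0)\one\{T>b\},\qquad\E\widetilde G\le0,\qquad|\widetilde G|\le|q|.
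\]
Let $R=(T-\mu)^2\one\{T\le b\}/b$. Then $R\le b$ and $\widetilde G_+\le2bR/m$. Since $\mu\le b/6$, \eqref{bern} gives $\PP(R\ge y)\le2e^{-y}$ for all $y>0$.

For $0<t\le m/(20b\log n)$ we have $t\widetilde G_+\le R/(10\log n)$. Splitting according to whether $R\le10\log n$, we get
\[
\E\big[\widetilde G^2e^{t\widetilde G_+}\big]\le4e\rho^2+Cm^2n^{-10}\le C\rho^2 .
\]
Since $e^x\le1+x+x^2e^{x_+}/2$, it follows that $\E e^{tG}\le\exp(C\rho^2t^2)$. The columns are independent and there are at most $n^m$ sets $S$. Hence
\[
\E\max_S\sum_lG_l(S)\le\frac{m\log n}t+Cn\rho^2t .
\]
Take for $t$ the smaller of $m/(20b\log n)$ and $\rho^{-1}\sqrt{m\log n/n}$. The right side is then at most $C(\rho\sqrt{nm\log n}+b\log^2n)$.

The linear term of \eqref{expand} is controlled by \eqref{max}, at the cost of $V(S)/2$ and an expected error $C\rho m\log n$. Using $m\le n$ and $\rho\sqrt{nm}\ge1$, we conclude that
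\begin{equation}\label{unif}
\E\max_S\Big[f(S)-\sum_{i\in S}a_i+\tfrac12V(S)\Big]\le C\rho\sqrt{nm}\,\log^3n .
\end{equation}

\medskip\noindent\emph{The linear program.}
For every feasible $x$,
\[
\sum_Sx_S=\frac{|I|}m,\qquad\sum_Sx_SV(S)=\frac1{2m'}\sum_{i,j}P_{ij}\|\Theta_i-\Theta_j\|^2 .
\]
Let $x^*$ give weight $\binom{|Z|-1}{m-1}^{-1}$ to each $m$-subset of each row class $Z$ of $B^*$. Then $P^*_{ij}=1/(|Z|-1)$ for $i\ne j$ in $Z$. So $x^*$ is feasible, and $\sum_Sx^*_SV(S)\le\sum_ZV(Z)\le\Delta$.

By Chernoff's bound, $\PP(T_l(S)>b)\le2^{-b}\le n^{-10}$. Hence \eqref{expand} gives
\[
\E\sum_Sx^*_Sf(S)\ge\sum_i\E a_i-2\Delta-n^{-8}.
\]
The optimal solution has objective value at least that of $x^*$. Applying \eqref{unif} to it, we find that its matrix $P$ satisfies
\begin{equation}\label{Pcost}
\E\sum_{i,j}P_{ij}\|\Theta_i-\Theta_j\|^2\le C\Delta+C\rho\,n^{3/2}m^{-1/2}\log^3n .
\end{equation}

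\medskip\noindent\emph{Rounding.}
Since $P_{ij}\le2/n_0$, Chernoff's bound shows that the pivot step fails with probability at most $2n^{-4}$. Given $Y$, the probability that it succeeds and that $i$ chooses $j$ is at most $\pi_0\cdot P_{ij}/(\pi_0/2)=2P_{ij}$.

Let $\Pi$ be the projection that averages over the row classes. The quantity $\|\Theta-\Pi\Theta\|_F^2$ is at most the sum of the squared distances from the rows of $\Theta$ to their pivots. So its expectation is bounded by the right side of \eqref{Pcost}, with a larger constant. The same holds for the column projection $\Pi'$, and
\[
\|\Theta-\Pi\Theta\Pi'\|_F^2\le\|\Theta-\Pi\Theta\|_F^2+\|\Theta-\Theta\Pi'\|_F^2 .
\]
Apply Lemma~\ref{le:select} with $\widetilde B$ the rounding of $\Pi\Theta\Pi'$ to $\Gamma$. For $\mathcal B$ take all $\Gamma$-valued block matrices with at most $160k\log n$ row classes and as many column classes. Then $\log|\mathcal B|\le C(k^2\log^2n+n)\log n$, and (ii) follows.

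\subsubsection{Proof of (iii)}

Let $\Omega^*$ be any set of at most $N$ options. For any $\Omega$, some element of $\Omega^*$ decreases $F(\Omega)$ by at least $(F(\Omega)-F(\Omega^*))/N$. So after $\ell N$ greedy steps,
\begin{equation}\label{greedy}
F(\Omega)\le F(\Omega^*)+e^{-\ell}F(\emptyset)\le F(\Omega^*)+n^{-3},
\end{equation}
because $F(\emptyset)\le n^2$ in both of our applications.

Let $\widetilde B$ be the rounding of $B^*$ to $\Gamma$. Split its row classes into groups whose sizes lie in $[n_0,2n_0)$. There are at most $k$ groups, and they can be arranged in at most $g$ slabs. On each of these slabs, $\widetilde B$ has at most $\lfloor k\rfloor$ distinct columns, all of which are options in step 1. Applying \eqref{greedy} to these slabs and then to step 2 gives
\[
\|Y-\widehat B\|_F^2\le\|Y-\widetilde B\|_F^2+(g+1)n^{-3}.
\]

It remains to count the possible outputs. Each of the $\ell g$ selected matrices is described by its slab, by at most $\ell k$ vectors in $\Gamma^s$, and by one choice for each column. The output also involves one choice for each row. We have $g\le2n/D$ and $gs\le3k$. Hence $\widehat B$ and $\widetilde B$ lie in a nonrandom set $\mathcal B$ with
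\[
\log|\mathcal B|\le C\big[\ell g\,(D+\ell ks+n)+n\big]\log n\le C\big(k^2+n^2/D\big)\log^3n .
\]
Lemma~\ref{le:select} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:oracle}}

The zero estimator has loss at most $\rho^2$. This suffices if $n_0\le40\log n$, because $\psi(n/n_0,D)\ge n_0^{-2}$. Otherwise put $n_1=\lfloor n_0/4\rfloor$ and $k=n/n_1\le8n/n_0$. The zero estimator also suffices if $\rho\le\psi(k,D)$, so assume that $\rho>\psi(k,D)$.

Assign each node to $I$ or to $J$ by a fair coin, and let $Y$ be the $I\times J$ submatrix of $A$. Its entries are independent. Fix a best approximation of $\Theta_0$ in $\mathcal T_{n_0}$; its entries lie in $[0,\rho]$. Except with probability $2n^{-4}$, each of its classes has at least $n_1$ nodes on each side. We apply Proposition~\ref{pr:rect} with $n_1$ in place of $n_0$, choosing the estimator as follows.
\begin{itemize}
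\item If $k/n\le(nD)^{-1/2}$, use (i).
\item Otherwise, if $\sqrt k/n\le1/D$, use (ii). Here $(nm)^{-1/2}\le(nD)^{-1/2}+\sqrt k/n\le\psi(k,D)<\rho$.
\item Otherwise use (iii). Here $D>n/\sqrt k\ge n_1$.
\end{itemize}
In each case $r\le\psi(k,D)$.

Repeat this with $\lceil2\log_2n\rceil$ independent splits. Estimate $(\Theta_0)_{ij}$ from the first split that separates $i$ and $j$, and by $0$ if there is none. Given $A$, the first $t-1$ splits fail to separate $i$ and $j$ with probability $2^{1-t}$, independently of run number $t$. So the total expected squared error is at most a constant times that of one run, plus $\rho^2$. \qed

\subsection{Proof of Proposition \ref{pr:lower}}

In this proof the constants may depend on $\gamma$. We may assume that $n$ exceeds any fixed constant, since for bounded $n$ a small $c_0$ puts us in case (a) below.

Let $I$ be the set of nodes with $\xi_i<1/2$, and let $J$ be its complement. With probability at least $1/2$, both sets have at least $n/4$ elements. We condition on such $I$ and $J$ and on the edges inside $I$ and inside $J$. The law of these data is the same for all graphons in $\mathcal F(k,\epsilon)$.

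For a given $K$, the variable $\xi_i$ determines a label and a weight, namely its cell and the value of $h$ at its position in the cell. We denote them by $(u_i,s_i)$ for $i\in I$ and by $(v_j,t_j)$ for $j\in J$. All labels and weights are independent, and the labels are uniform. Put $p=\rho/2$ and
\[
\lambda=\frac{\rho^2\epsilon^2}{p(1-p)}\in[2\rho\epsilon^2,4\rho\epsilon^2],\qquad
\phi_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad X_{ij}=\sqrt\lambda\,s_it_jQ_{u_iv_j}.
\]
Under $W_Q$ we have $\E[\phi_{ij}\mid\xi]=X_{ij}$.

For an edge set $H\subset I\times J$, let $\phi_H$ and $X_H$ be the corresponding products. An estimator of degree $D$ gives estimators $f_{ij}=(\widehat\Theta_{ij}-p)/\sqrt{p(1-p)}$ of $X_{ij}$, and each of them is a linear combination of the $\phi_H$ with $|H|\le D$. It suffices to bound $\E\|f-X\|_F^2$ from below by $c\lambda n^2$, for a prior on $\mathcal F(k,\epsilon)$ that does not depend on the data on which we have conditioned.

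Given any $c_1>0$, we can choose $c_0$ so that one of the following holds:
\[
\text{(a) }\lambda\le\frac{k^2}{n^2},\qquad
\text{(b) }\lambda\le c_1\Big(\frac kn\wedge\frac1{\sqrt{nD}}\Big),\qquad
\text{(c) }\frac1{n^2}\le\lambda\le\frac{c_1}{\log n}\Big(\frac{\sqrt k}n\wedge\frac1D\Big).
\]

\subsubsection{Case (a)}

This bound holds for all estimators. Take $K=\lfloor k\rfloor$, draw $Q$ uniformly, and reveal $\xi$. Let $N_{uv}$ be the sum of $s_i^2t_j^2$ over the pairs with labels $(u,v)$. Changing the sign of $Q_{uv}$ moves $X$ by $4\lambda N_{uv}$ in squared norm. The Kullback--Leibler divergence between the two laws of $A$ is at most $C\lambda N_{uv}$. By the two-point bound \cite[Theorem~2.2]{Tsy}, the expected loss on these pairs is at least $c\lambda N_{uv}e^{-C\lambda N_{uv}}$.

We have $\E N_{uv}^2\le(1+n/K)^2\,\E N_{uv}$. Jensen's inequality for the size-biased law of $N_{uv}$ therefore gives
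\[
\E\big[N_{uv}e^{-C\lambda N_{uv}}\big]\ge e^{-C\lambda(1+n/K)^2}\,\E N_{uv}\ge c\,\E N_{uv}.
\]
Finally, $\sum_{u,v}\E N_{uv}=\gamma^2|I||J|\ge cn^2$.

\subsubsection{Case (b)}\label{sec:caseb}

Let $K=2^\nu$ be the largest power of two not exceeding $k\wedge\sqrt{n/D}$. Identify the labels with $\mathbb F_2^\nu$ and take $Q_{uv}=(-1)^{u\cdot v}$. For $c_1$ small enough,
\begin{equation}\label{condb}
\lambda\Big(\frac nK+(D+1)K\Big)\le\frac14,\qquad\lambda\le\frac{\gamma^2}{12}.
\end{equation}
Fix a pair in $I\times J$ and call it $(1,2)$. We show that $\E(f_{12}-X_{12})^2\ge\gamma^2\lambda/2$.

\medskip\noindent\emph{A dual certificate.}
Call an edge set $H$ \emph{rooted} if each of its components contains $1$ or $2$. Let $V_H$ consist of $1$, $2$ and the endpoints of the edges of $H$. Let $\mathcal Z_H$ be the event that all nodes of $V_H$ have weight $0$. With $c_H=\E[X_{12}X_H]$, define
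\[
U=\sum_{H\text{ rooted},\ |H|\le D}c_H\,\phi_H\,\frac{\one_{\mathcal Z_H}}{\PP(\mathcal Z_H)}.
\]
Given $\mathcal Z_H$, the variables $\phi_{ij}$ on the pairs that touch $V_H$ are independent of one another and of the rest, with mean $0$ and variance $1$.

Let $|H'|\le D$. Then $\E[\phi_H\phi_{H'}\mid\mathcal Z_H]$ vanishes unless $H$ is exactly the set of edges of $H'$ that touch $V_H$. For rooted $H$, this means that $H$ is the union of the components of $H'$ that contain $1$ or $2$. In that case the conditional expectation is $\E X_{H'\setminus H}$. By independence of the nodes,
\[
\E[U\phi_{H'}]=c_H\,\E X_{H'\setminus H}=\E[X_{12}\phi_{H'}].
\]
Thus $\E[Uf_{12}]=\E[X_{12}f_{12}]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\E(f_{12}-X_{12})^2\ge\E X_{12}^2-\E U^2=\gamma^2\lambda-\E U^2 .
\end{equation}
The summands of $U$ are orthogonal, so $\E U^2\le\sum_H2^{|V_H|}c_H^2$.

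\medskip\noindent\emph{Counting Euler tours.}
Add the edge $(1,2)$ to a rooted $H$. The result is a connected bipartite multigraph with $e=|H|+1$ edges and $w=|V_H|$ nodes. Since the weights are symmetric, $c_H=0$ unless all its degrees are even. Assume that they are. Then $e$ is even and $w\le e$.

Let $M$ be the biadjacency matrix of the multigraph modulo $2$, and let $r$ be its rank over $\mathbb F_2$. Averaging over the labels gives $|c_H|\le\lambda^{e/2}K^{-r}$.

The multigraph has an Euler tour that starts with the added edge. The tour gives a factorization $M=P_1^\top M_eP_2$. Here $M_e$ is the biadjacency matrix of a cycle of length $e$, which has rank $e/2-1$ over $\mathbb F_2$. The matrices $P_1$ and $P_2$ record which node is visited at each position. Each has $e/2$ rows, and their ranks add up to $w$. Sylvester's rank inequality yields $r\ge(e/2-1)-(e-w)$. With $j=e-w$, this gives
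\[
c_H^2\le\lambda^eK^{-(e-2)+2j}.
\]

The tour determines $H$. Among its last $e-2$ positions, $j$ are returns to nodes already visited. So there are at most $\binom{e-2}jn^{e-2-j}(D+1)^j$ tours with given $e$ and $j$. By \eqref{condb},
\begin{align*}
\E U^2&\le\sum_{e\ge2\text{ even}}(2\lambda)^e\sum_j\binom{e-2}j\Big(\frac nK\Big)^{e-2-j}\big((D+1)K\big)^j\\
&=\sum_{e\ge2\text{ even}}(2\lambda)^e\Big(\frac nK+(D+1)K\Big)^{e-2}\le6\lambda^2\le\frac{\gamma^2\lambda}2 .
\end{align*}
Together with \eqref{dual}, this settles case (b).

\subsubsection{Case (c)}

Take $K=\lfloor k\rfloor$ and $m=4(n/K)\log n$. Let $\mathcal G$ be the event that each label is used at most $m$ times in $I$ and at most $m$ times in $J$. Then $\PP(\mathcal G)\ge1/2$. For a uniform sign matrix $Q$ and a suitable absolute constant $C_*$, the event $\mathcal Q=\{\|Q\|_{\op}\le C_*\sqrt K\}$ has probability at least $1-e^{-K}$ \cite[Theorem~4.4.5]{Ver}.

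We draw $Q$ conditionally on $\mathcal Q$ and the labels conditionally on $\mathcal G$, and we write $\E_1$ for the resulting expectation. Conditioning on $\mathcal G$ increases the risk by a factor of at most $2$. We write $\E_0$ for the expectation under the constant graphon $1/2$, for which $X=0$.

Call $H$ \emph{even} if all its degrees are even. Define
\[
q_H=\E_1\prod_{(i,j)\in H}Q_{u_iv_j},\qquad N_d=\lambda^d\sum_{H\text{ even},\ |H|=d}q_H^2,\qquad N_0=1 .
\]

\begin{lemma}\label{le:Nd}
If $c_1$ is small enough, then $N_d\le C2^{-d}$ for $1\le d\le D+1$.
\end{lemma}

We first finish case (c). The $\phi_H$ are orthonormal under $\E_0$. By the Cauchy--Schwarz inequality,
\[
\big(\E_1\langle f,X\rangle\big)^2\le\Lambda\,\E_0\|f\|_F^2,\qquad\Lambda:=\sum_{i,j}\sum_{|H|\le D}\big(\E_1[X_{ij}X_H]\big)^2 .
\]
The weights are symmetric, bounded by $1$, and independent of $Q$ and of the labels. If $(i,j)\notin H$, put $H'=H\cup\{(i,j)\}$; the summand of $\Lambda$ is then at most $\lambda^{|H'|}q_{H'}^2\one\{H'\text{ even}\}$. If $(i,j)\in H$, put $H'=H\setminus\{(i,j)\}$; the summand is then at most $\lambda^{2+|H'|}q_{H'}^2\one\{H'\text{ even}\}$. Since $n^{-2}\le\lambda\le1$, Lemma~\ref{le:Nd} gives
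\[
\Lambda\le\sum_{d=0}^{D+1}(d+\lambda^2n^2)N_d\le C\lambda n^2 .
\]
Now $\E_1\|X\|_F^2=\gamma^2\lambda|I||J|\ge c\lambda n^2$. If $\E_1\|f-X\|_F^2\le\frac14\E_1\|X\|_F^2$, then $\E_1\langle f,X\rangle\ge\frac12\E_1\|X\|_F^2$, and hence $\E_0\|f\|_F^2\ge c\lambda n^2$. In all cases,
\[
\E_0\|f\|_F^2+\E_1\|f-X\|_F^2\ge c\lambda n^2.
\]
This is the required bound for the equal mixture of the two priors. \qed

\begin{proof}[Proof of Lemma \ref{le:Nd}]
Let $z\ge4e^3$ be an absolute constant, fixed at the end of the proof, and put $\mu=z\lambda$. If $c_1$ is small in terms of $z$, then
\begin{equation}\label{condc}
n\mu^2m\le1,\qquad3n^2\mu^2\log n\le K .
\end{equation}

\noindent\emph{Degrees $d\le n^2\mu^2$.}
Let $\tilde q_H=\E[\one_{\mathcal G}\prod_HQ_{u_iv_j}]$, where $Q$ and the labels are unconditioned. Then $|q_H|\le4(|\tilde q_H|+e^{-K})$. There are at most $n^{2d}$ sets $H$ with $d$ edges, and $n^{2d}e^{-2K}\le2^{-d}$ by \eqref{condc}. So it suffices to prove the bound with $\tilde q_H$ in place of $q_H$.

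Let $H$ be even, with $d$ edges and $w\le d$ endpoints. Call a partition $\pi$ of these endpoints \emph{admissible} if each class lies in $I$ or in $J$, each class has at most $m$ elements, and any two classes are joined by an even number of edges. Averaging first over $Q$ shows that
\[
0\le\tilde q_H\le\sum_{\pi\text{ admissible}}K^{-(w-|\pi|)},
\]
where $|\pi|$ is the number of classes. The sum of $d^{-(w-|\pi|)}$ over all partitions is at most $\prod_{i<w}(1+i/d)\le2^d$. With $\kappa=K^2/d$, the Cauchy--Schwarz inequality gives
\[
\tilde q_H^2\le2^d\sum_{\pi\text{ admissible}}\kappa^{-(w-|\pi|)}.
\]
We claim that
\begin{equation}\label{claim}
\sum_{H\text{ even},\ |H|=d}\ \sum_{\pi\text{ admissible}}\mu^d\kappa^{-(w-|\pi|)}\le e^{3d}.
\end{equation}
This implies $\lambda^d\sum_H\tilde q_H^2\le(2e^3/z)^d\le2^{-d}$, as required.

Call a class \emph{large} if it has at least two elements. To each node in a large class of size $a$, attach the number $\theta_a=(n\mu^2a)^{-1/2}$. To all other nodes attach $1$. Since $a\le m$, \eqref{condc} gives $\theta_a\ge1$; this is where the conditioning on $\mathcal G$ is used. Every node in a large class has degree at least $2$. Hence the summand in \eqref{claim} is at most
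\[
\prod_{\text{large classes }Z}\kappa^{1-|Z|}\theta_{|Z|}^{-2|Z|}\ \prod_{(i,j)\in H}\mu\,\theta(i)\theta(j),
\]
where $\theta(i)$ is the number attached to $i$.

Fix the large classes, whose total size is at most $d$, and sum over the edges. No edge joins two singleton classes. If each element of an $N$-element set has weight $y$, then its even subsets have total weight at most $\cosh(Ny)\le e^{N^2y^2/2}$. We use this twice.
\begin{itemize}
\item The edges between two large classes of sizes $a$ and $a'$ contribute a factor of at most $\exp(aa'/(2n^2\mu^2))$. The product over all pairs of classes is at most $\exp(d^2/(2n^2\mu^2))\le e^{d/2}$.
\item The edges between a node outside the large classes and a large class of size $a$ contribute at most $\exp(a/(2n))$. The product over all such nodes and classes is at most $e^{d/2}$.
\end{itemize}
Finally, the sum over the families of large classes is at most
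\[
\exp\Big(\sum_{a\ge2}\binom na\kappa^{1-a}(n\mu^2a)^a\Big)\le\exp\Big(\kappa\sum_{a\ge2}x^a\Big),\qquad x=\frac{en^2\mu^2}\kappa .
\]
Since $d\le n^2\mu^2\le K/3$, we have $x\le e/9$ and $\kappa\sum_{a\ge2}x^a\le2\kappa x^2\le2d$. This proves \eqref{claim}.

\medskip\noindent\emph{Degrees $n^2\mu^2<d\le D+1$.}
Let $(Q',u',v')$ be an independent copy of $(Q,u,v)$ under $\E_1$. Let $\sigma_i$, $i\in I$, and $\tau_j$, $j\in J$, be independent uniform signs. Put
\[
x_{ij}=\lambda\,\sigma_i\tau_jQ_{u_iv_j}Q'_{u'_iv'_j},\qquad\lambda S=\sum_{i,j}x_{ij}.
\]
Then $N_d=\E\,e_d(x)$, where $e_d$ is the elementary symmetric polynomial of degree $d$.

For complex $y$ we have $|1+yx_{ij}|\le\exp(x_{ij}\operatorname{Re}y+|y|^2\lambda^2/2)$. Apply Cauchy's estimate to $\prod_{i,j}(1+yx_{ij})$ on the circle of radius $\frac d{\lambda|S|}\wedge\frac{\sqrt d}{\lambda n}$. This gives
\begin{equation}\label{esym}
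|e_d(x)|\le e^{3d/2}\Big(\frac{\lambda|S|}d\vee\frac{\lambda n}{\sqrt d}\Big)^d .
\end{equation}
We prove below that, with an absolute constant $C$,
\begin{equation}\label{moment}
\|S\|_{L^d}\le C\big(n\sqrt d+d\sqrt{nm\log n}+d^2\log n\big).
\end{equation}
In the present range, $\lambda n/\sqrt d\le1/z$. Condition (c) gives $\lambda\sqrt{nm\log n}\le Cc_1$ and $\lambda d\log n\le2c_1$. So $\lambda\|S\|_{L^d}/d\le C(1/z+c_1)$. Taking $z$ large and then $c_1$ small, we obtain $N_d\le2\cdot2^{-d}$ from \eqref{esym}.

It remains to prove \eqref{moment}. Fix $Q$ and $Q'$, and let $M=Q\otimes Q'$. This is a sign matrix of order $K^2$ with $\|M\|_{\op}\le C_*^2K$. Put $\bar u_i=(u_i,u'_i)$ and $\bar v_j=(v_j,v'_j)$. At the cost of a factor $4$, we may take these pairs to be independent and uniform, and bound $S\one_{\mathcal G_I\cap\mathcal G_J}$ instead of $S$. Here $\mathcal G_I$ is the event that no value is taken by more than $m$ of the $\bar u_i$, and $\mathcal G_J$ is the same event for the $\bar v_j$.

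Define vectors $a$ and $g$, indexed by pairs of labels, by
\[
a(y)=\sum_{i:\bar u_i=y}\sigma_i,\qquad g=M^\top a,\qquad\text{so that}\quad S=\sum_j\tau_j\,g(\bar v_j).
\]
Let $\mathcal V$ be the set of integer vectors with $\ell_1$ norm at most $d$ and $\ell_\infty$ norm at most $m$. Put $Z=\max_{b\in\mathcal V}\langle b,g\rangle$. The variable $Z$ depends only on the $\bar u_i$ and the $\sigma_i$.

On $\mathcal G_J$, the sum of $|g(\bar v_j)|$ over any set of at most $d$ indices is at most $Z$. So fewer than $d$ indices have $|g(\bar v_j)|>Z/d$, and together they contribute at most $Z$ to $|S|$. The remaining part of $S$ is
\[
S'=\sum_j\tau_j\,g(\bar v_j)\one\{|g(\bar v_j)|\le Z/d\}.
\]
Given the $\bar u_i$ and the $\sigma_i$, its terms are independent, centered and bounded by $Z/d$. Their total variance is at most $n\|g\|^2/K^2\le Cn\|a\|^2$. By \eqref{bern},
\begin{equation}\label{split}
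\|S\one_{\mathcal G_I\cap\mathcal G_J}\|_{L^d}\le C\sqrt{nd}\,\big\|\,\|a\|\one_{\mathcal G_I}\big\|_{L^d}+C\|Z\|_{L^d}.
\end{equation}

On $\mathcal G_I$, the norm $\|a\|$ is a convex $\sqrt m$-Lipschitz function of the signs, with mean at most $\sqrt n$. Concentration for convex functions of independent signs \cite{BLM} gives
\[
\big\|\,\|a\|\one_{\mathcal G_I}\big\|_{L^d}\le C(\sqrt n+\sqrt{md}).
\]
For fixed $b\in\mathcal V$, we have $\langle b,g\rangle=\sum_i\sigma_i(Mb)(\bar u_i)$. These terms are independent, centered and bounded by $d$. Their total variance is at most $n\|Mb\|^2/K^2\le Cnmd$. Also $|\mathcal V|\le(3n^2)^d$. Applying \eqref{bern} to the moment of order $d\log n$ gives
\[
\|Z\|_{L^d}\le C\big(d\sqrt{nm\log n}+d^2\log n\big).
\]
Substituting these two bounds in \eqref{split} proves \eqref{moment}.
\end{proof}

\subsection{Proof of Theorem \ref{th:step}}

Apply Theorem~\ref{th:oracle}, conditionally on $\xi$, with $n_0=\lceil n/(2k)\rceil$. We have $\Theta_0\in\mathcal T_{n_0}$ except with probability $ke^{-n/(8k)}$. If $n/k\ge40\log n$, this probability is at most $n^{-4}$, and the risk is at most $C\rho\,\psi(k,D)\log^3n$. Otherwise the same bound follows from $\rho^2\le C\rho\,\psi(k,D)\log^2n$. The loss never exceeds $\rho^2$, which completes the upper bound.

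For the lower bound, let $h$ equal $1$ on $[0,1/4)$, $-1$ on $[3/4,1)$ and $0$ elsewhere. Then $W_Q$ is block constant on $8K$ intervals of equal length, so $\mathcal F(k/8,\epsilon)\subset\mathcal W_k$. Apply Proposition~\ref{pr:lower} with
\[
\epsilon^2=\frac1{16}\wedge\frac{c_0\,\psi(k/8,D)}{\rho\log n}. \tag*{\qed}
\]

\subsection{Proofs of Theorem \ref{th:holder} and Corollary \ref{cor:time}}

Let $\Phi=\max_{k\ge1}\big(\rho k^{-2\alpha}\wedge\psi(k,D)\big)$. The maximum is attained at some $k_*\le n$, because $\psi(n,D)\ge1$. Either $k_*=1$ and $\Phi=\rho$, or $\Phi=\rho k_*^{-2\alpha}=\psi(k_*,D)$. Equating $\rho k^{-2\alpha}$ in turn with $k^2/n^2$, $k/n$ and $\sqrt k/n$ shows that $\Phi$ is within a factor $3$ of $\rho\wedge\psi_\alpha(D)$.

For the lower bound, take a nonzero smooth function $h$ with $|h|\le1$ that is supported in $[1/4,3/4]$ and odd about $1/2$. The derivatives of order $j$ of $W_Q$ are bounded by $C_j\epsilon K^j$. Hence $\mathcal F(k_*,\epsilon)\subset\Sigma(\alpha,L)$ whenever $\epsilon\le ck_*^{-\alpha}$. Apply Proposition~\ref{pr:lower} with $\epsilon^2=c\Phi/(\rho\log n)$ and $c$ small.

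For the upper bound, use the zero estimator if $\Phi=\rho$. Otherwise apply Theorem~\ref{th:oracle} with $n_0=\lfloor n/k_*\rfloor$, so that $k_*\le n/n_0\le2k_*$. By \cite[Proposition~2.5]{KTV}, for $\alpha\le1$ and $n_0\ge2$,
\[
\E\min_{B\in\mathcal T_{n_0}}n^{-2}\|\Theta_0-B\|_F^2\le C\rho^2(n_0/n)^{2\alpha}.
\]
For $n_0=1$ the left side is zero. The risk is therefore at most $C\rho\,\Phi\log^3n$. This proves the theorem.

For the corollary, let $\rho=1$ and first suppose that $\alpha\le1$. We compare the last two terms of $\psi_\alpha(D)$ with $n^{-2\alpha/(1+\alpha)}$.
\begin{itemize}
\item We always have $\frac{2\alpha}{1+2\alpha}<\frac{2\alpha}{1+\alpha}$. So the second term is at most $n^{-2\alpha/(1+\alpha)}$ exactly when $D\ge n^{(3\alpha-1)/(1+\alpha)}$.
\item We have $\frac{4\alpha}{1+4\alpha}\ge\frac{2\alpha}{1+\alpha}$ exactly when $\alpha\le1/2$. So the third term imposes no condition for $\alpha\le1/2$, and it requires $D\ge n^{2\alpha/(1+\alpha)}$ for $\alpha>1/2$.
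\end{itemize}
Both conditions hold for $D=\lceil n^{\beta(\alpha)}\rceil$. If $D\le n^\beta$ with $\beta<\beta(\alpha)$, one of the two terms is too large by a power of $n$.

For $\alpha>1$, the upper bound follows from $\Sigma(\alpha,L)\subset\Sigma(1,L)$. The lower bound follows from the third term of $\psi_\alpha(D)$, since $4\alpha/(1+4\alpha)<1$. \qed

\end{document}
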